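# The Sklyanin bracket, one pole at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtubise and Markman showed that the elliptic and trigonometric Sklyanin brackets are reductions of the Mukai bracket for sheaves on a ruled surface, and that the generic leaves of the latter are birationally symplectomorphic to Hilbert schemes of points. We give a simpler proof. Cauchy's formula expresses the Hamiltonian vector field of a matrix entry in terms of an endomorphism with one simple pole. Choosing this endomorphism to be traceless gives the Sklyanin bracket, and choosing it of rank one gives the Darboux coordinates.

## 1. Introduction

This note gives a short proof of the theorem of Hurtubise and Markman [HM] which relates Sklyanin's quadratic bracket to a Poisson surface. The phase space consists of the meromorphic endomorphisms $g$, with poles bounded by a divisor $D$, of a simple bundle $E$ of rank $N$ and degree one on an elliptic or rational nodal curve. Each $g$ defines a sheaf $L$ on a spectral curve of genus $\gamma$ in the total space $\mathcal T$ of $\mathcal O(D)$. This sheaf has one section, which generically vanishes at $\gamma$ points $p_\mu=(z_\mu,\lambda_\mu)$. The theorem has three parts.

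1. The Sklyanin bracket is the reduction by $\mathbb C^*$ of the Mukai bracket on the space of sheaves $L$ ([HM], 3.24).
2. The symplectic form on the leaves is $\sum_\mu d\lambda_\mu/\lambda_\mu\wedge dz_\mu$ ([HM], 3.33).
3. The points $p_\mu$ identify the generic Mukai leaf birationally with a Hilbert scheme, compatibly with the reduction, and the spectral curves define a Lagrangian foliation ([HM], 3.32, 3.34, 3.35).

Results of this kind were obtained for the linear brackets in [AHH, H1, HK], and for the rational quadratic bracket in [Sc, Ge]; see [H2] for a survey. Direct $r$-matrix calculations appear in [DD], and in [ST] for the elliptic Gaudin model of rank two. The linear analogue of part 1 is also treated in [BBG].

In [HM], part 1 is proved by constructing tangent and cotangent complexes for the reduced space, using a subbundle of $\mathrm{End}\,E$ which depends on $g$, and comparing hypercohomology cocycles. Part 2 uses a second resolution of $L$, over an analytic neighbourhood of a smooth spectral curve, followed by the calculation of [HK].

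Here both parts come from one formula, Lemma (3.6). It gives the Mukai vector field of a function with differential $\dot g\mapsto\mathrm{tr}(a\dot g(w))$ in terms of any endomorphism $\beta$ of $E$ having a single pole, at $w$, with residue $[g(w),a]$. Taking $\beta$ traceless produces the $r$-matrix, and so part 1. For a function of one point $p_\mu$, we can instead take $\beta$ of rank one. Away from $z_\mu$, the vector field then adds multiples of the section of $E$ to the columns of $g$. This visibly fixes the other points, and a first order Taylor expansion at $p_\mu$ completes part 2. The reduced complexes and the second resolution are not needed, nor is smoothness of the spectral curve. For part 3 we write down the inverse map, and check that it is defined for every non-zero determinant.

Several ingredients are borrowed. The removal of a pole in the proof of Theorem (3.8) is the one-pole form of the step (3.18)–(3.19) in [HM]. The determinant $B$ below, and the method of differentiating the equations of the divisor, come from the work on separation of variables [Sk2, AHH, Sc, Ge, DD]. The invariance under column operations is known in control theory as the invariance of uncontrollable modes under feedback; compare the rank test of [Ha]. The inverse map is a form of the correspondence of [BNR], and the trivial subbundle in Lemma (3.15) is a device of Atiyah [At]. The proofs assume only standard deformation and duality theory and the classification of simple bundles stated in 3.a. No result of [HM] or [HK] is used.

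Section 2 puts the Sklyanin bracket in the form we need, and section 3 proves the theorem. Section 4 checks that the proof includes the nodal curve. Section 5 treats the rational bracket.

## 2. The Sklyanin bracket on meromorphic loops

Let $\Sigma$ be an elliptic curve or a rational curve with one node. Fix a generator of its dualising sheaf, written $dz$ on the smooth locus. Let $D$ be an effective divisor of degree $d\geq1$ supported at smooth points. Let $E$ be a bundle of rank $N\geq 2$ and degree one which is *simple*, meaning that its only endomorphisms are scalars. We set
$$V=H^0(\Sigma,\mathrm{End}\,E(D)),\qquad V_\delta=\{g\in V:\det g=\delta\}.$$
Near a given point we trivialise $E$ and $\mathcal O(D)$, and treat sections as matrices.

By simplicity and Riemann–Roch, $\dim V=N^2d$, and the traceless endomorphisms satisfy
$$H^0(\mathrm{End}^0E)=H^1(\mathrm{End}^0E)=0.\tag{2.1}$$
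Hence, for a smooth point $w$ and a matrix $m$, there is a unique section $\xi_m$ of $\mathrm{End}^0E$ whose only singularity is a simple pole at $w$ with residue $m-\frac1N\mathrm{tr}\,m$.

Choose a small disk $U$ away from $D$ and the node. By (2.1), a section $h$ of $\mathrm{End}^0E$ along $\partial U$ is uniquely a sum $h_++h_-$, where $h_+$ extends outside the disk and $h_-$ inside. Put $Rh=h_+-h_-$. This operator is skew for the pairing $\langle h,h'\rangle=\frac1{2\pi i}\oint\mathrm{tr}(hh')\,dz$. A function $\psi$ of an invertible loop $g$ has traceless gradients $\nabla\psi$ and $\nabla'\psi$, dual to the variations $\dot g=hg$ and $\dot g=gh$. The Sklyanin bracket [Sk1, S] is
$$\begin{aligned}\{\psi,\phi\}&=\tfrac12\langle R\nabla\psi,\nabla\phi\rangle-\tfrac12\langle R\nabla'\psi,\nabla'\phi\rangle\\&=\langle(\nabla\psi)_+,\nabla\phi\rangle-\langle(\nabla'\psi)_+,\nabla'\phi\rangle.\end{aligned}\tag{2.2}$$
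The second line holds because the two gradients are conjugate by $g$.

For $w\in U$ and a matrix $a$, take
$$\psi(g)=\mathrm{tr}(a\,g(w))=\frac1{2\pi i}\oint\mathrm{tr}(ag)\frac{dz}{z-w}.$$
Its gradients are the traceless parts of $ga/(z-w)$ and $ag/(z-w)$. Its Hamiltonian vector field $\{\psi,\cdot\}$ is therefore
$$X^S_\psi=\xi_{g(w)a}\;g-g\;\xi_{ag(w)}.\tag{2.3}$$
The residues at $w$ cancel, so this lies in $V$ when $g$ does. As the functions $\psi$ span $V^*$, formula (2.3) defines the Sklyanin bivector $\Pi_S$ on all of $V$. It preserves $\det g$, since the $\xi_m$ are traceless.

## 3. Spectral sheaves and their divisors: the elliptic case

The arguments of this section are worded so that they also apply to the nodal curve.

### 3.a. The bundle and its section

We use the following classification, due to Atiyah [At] for a smooth curve and proved in [BDG] for a singular one: *simple bundles of given coprime rank and degree on $\Sigma$ are determined by their determinants.*

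The simple bundles of rank $N$ and degree one are thus the twists of $E$ by $\mathrm{Pic}^0\Sigma$. Let $\mathcal M$ be the space of pairs $(E',g)$, with $E'$ such a bundle and $g\in H^0(\mathrm{End}\,E'(D))$. It has $V\times\mathrm{Pic}^0\Sigma$ as a finite unramified cover, and is smooth and irreducible of dimension $N^2d+1$. Fixing $\det E'=\det E$ gives the hypersurface $V$.

Since $\chi(E)=1$, there is a non-zero section $s$ of $E$. A non-zero section $\eta$ of $E^*$ would give an endomorphism $s\eta$ of rank one, contradicting simplicity. By Serre duality,
$$H^0(E^*)=0,\qquad H^0(E)=\mathbb Cs.\tag{3.1}$$
Duality also shows that any $v\in E_w^*$ with $v\,s(w)=0$ is the residue of a section $\eta$ of $E^*$ whose only singularity is a simple pole at $w$.

### 3.b. Mukai's bracket at one pole

Let $\pi:\mathcal T\to\Sigma$ be the total space of $\mathcal O(D)$, with tautological section $\lambda$. Its canonical bundle is $K=\pi^*\mathcal O(-D)$, so $\lambda$ defines a Poisson structure, $\{z,\lambda\}=\lambda$. Off the zero section, the corresponding symplectic form is $d\lambda/\lambda\wedge dz$.

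As $\pi$ is affine, a sheaf on $\mathcal T$ amounts to a sheaf on $\Sigma$ with an action of $\lambda$. The pair $(E,g)$ corresponds to the sheaf $L$ in
$$0\to\pi^*E(-D)\xrightarrow{\ \lambda-g\ }\pi^*E\xrightarrow{\ q\ }L\to0.\tag{3.2}$$
It is supported on the spectral curve $S$, with equation $F=\det(\lambda-g)=0$. The tangent space to $\mathcal M$ is $\mathrm{Ext}^1(L,L)$, and its Serre dual is $\mathrm{Ext}^1(L,L\otimes K)$. The Mukai bivector $\Pi_M$ [Mu, T, Bo] maps the second space to the first by multiplication by $\lambda$. It is skew, by the graded symmetry of the trace.

We need only the simplest extensions. Let $\Lambda$ be $\mathcal O$ for tangent vectors, and $\mathcal O(-D)$ for covectors. Take a germ $b$ of a section of $\mathrm{End}\,E\otimes\Lambda$ with at most a simple pole at a smooth point $w$. Take also a section $\beta$ of $\mathrm{End}\,E\otimes\Lambda(D)$ on $\Sigma\setminus\{w\}$ such that $\beta-[g,b]$ is regular at $w$.

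Consider the local sections $(y,x)$ of $(E\otimes\Lambda)\oplus E$ in which $y$ may have a pole at $w$, but $y+bx$ is regular. They form a bundle, on which we let $\lambda$ act by $(y,x)\mapsto(gy+\beta x,\,gx)$. This is an extension of $L$ by $L\otimes\pi^*\Lambda$, and we denote its class by $(b,\beta)$. The class is linear in the data, and depends on $b$ only through its polar part. There are three rules.

**(3.3)** The tangent vector $(b,\beta)$ leaves $E$ unchanged away from $w$, with $\dot g=\beta$. At $w$ one changes frame by $1+\epsilon b$, and in the new frame $\dot g=\beta-[g,b]$. If $bs$ is regular, then $s$ remains a section, with $\dot s=0$ away from $w$ and $\dot s=bs$ in the new frame.

**(3.4)** If $\xi$ is a global section with a simple pole at $w$, then $(\xi,[g,\xi])=0$. Indeed, $x\mapsto(-\xi x,x)$ splits the extension.

**(3.5)** We have $\Pi_M(b,\beta)=(bg,\beta g)$, since multiplication by $\lambda$ pulls the extension back along $g$.

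Write $\mathbf e=(0,g)$ for the generator of the scaling action of $\mathbb C^*$ on $g$. Write $\partial_t=(1/(z-w),0)$ for the generator of twisting by $\mathrm{Pic}^0\Sigma$. It is independent of $w$, by the residue theorem.

**Lemma (3.6).** *Let $f$ be a local function on $\mathcal M$. Suppose that at a point $(E,g)$ with $g\neq0$ we have $df(\dot g)=\mathrm{tr}(a\,\dot g(w))$ for all $\dot g\in V$. Let $\beta$ be any section of $\mathrm{End}\,E$ whose only singularity is a simple pole at $w$ with residue $[g(w),a]$. Then, for some scalar $\kappa$, the Mukai Hamiltonian vector field of $f$ at this point is*
$$X_f=\Big(\frac{a\,g(w)}{z-w},\ \beta g\Big)+\kappa\,\mathbf e.$$

*Proof.* Put $b=a/(z-w)$, and let $\alpha$ be the covector $(b,\beta)$. Let $\rho\in\mathrm{Ext}^1(L,\pi^*E(-D))$ be the class of (3.2). The tangent vector $\dot g\in V$ is the product $q\circ\dot g\circ\rho$. As the trace is cyclic, its pairing with $\alpha$ is the trace of $\rho\circ(\alpha q)\circ\dot g$.

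The class $\alpha q\in\mathrm{Ext}^1(\pi^*E,L\otimes K)=H^1(\mathrm{End}\,E(-D))$ is the underlying extension of bundles, represented by the polar part $b$. The class $\rho$ sends $q(y)$ to the polar part of $(\lambda-g)^{-1}y$ along $S$. The product is thus supported at the points of $S$ over $w$, and its trace is the sum of the residues there:
$$\langle\alpha,\dot g\rangle=\operatorname*{Res}_{z=w}\Big(\frac1{2\pi i}\oint_{|\lambda|\gg0}\mathrm{tr}\big((\lambda-g)^{-1}b\,\dot g\big)\,d\lambda\Big)dz=\mathrm{tr}(a\,\dot g(w)).\tag{3.7}$$
The identifications just made involve a universal sign, which we fix by this formula.

Thus $df-\alpha$ annihilates the hyperplane $V$. So does the covector $(0,1)$, by the same formula, and it is non-zero because $\Pi_M(0,1)=\mathbf e$. Hence $df=\alpha+\kappa\,(0,1)$. Now apply (3.5). ∎

### 3.c. A traceless choice: the two brackets agree

Reducing $\mathcal M$ by $\mathbb C^*$ means fixing $\det E$ and dividing by scaling. This gives a bracket on $\mathbb PV$. For $\delta\ne0$, the map $V_\delta\to\mathbb PV$ is an unramified $N$-fold cover of its image, and the *reduced Mukai bracket* on $V_\delta$ is obtained by pulling back.

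**Theorem (3.8).** *On $V\times\mathrm{Pic}^0\Sigma$,*
$$\Pi_M=\Pi_S+\tfrac1N\,\mathbf e\wedge\partial_t.$$
*In particular, the reduced Mukai bracket equals the Sklyanin bracket on every $V_\delta$ with $\delta\neq0$.*

*Proof.* Let $\psi=\mathrm{tr}(a\,g(w))$, $\xi=\xi_{g(w)a}$ and $\xi'=\xi_{ag(w)}$. We apply the lemma where $\psi\neq0$, with $\beta=\xi-\xi'$. The polar part of $ag(w)/(z-w)$ is that of $\xi'+\psi/(N(z-w))$, and $\beta g-[g,\xi']=\xi g-g\xi'$. So (3.4) and (2.3) give
$$X_\psi=X^S_\psi+\tfrac1N\psi\,\partial_t+\kappa\,\mathbf e.$$
Apply both sides to $\psi$. Both brackets are skew, so $\kappa\psi=0$, and $\kappa=0$.

Since $\mathbf e(\psi)=\psi$, the two sides of the asserted identity agree on $d\psi$, everywhere by continuity. These covectors span a hyperplane, and this suffices for skew forms. Finally, the term $\mathbf e\wedge\partial_t$ does not contribute to the bracket of two scale invariant functions. ∎

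In particular, all Hamiltonian flows on $\mathcal M$ preserve $\det g$ up to scale.

### 3.d. A rank one choice: Darboux coordinates

The zeros of $s$, viewed as a section of $L$, form the support of $Q=L/\mathcal O_{\mathcal T}s$. This sheaf is the cokernel of the $N\times(N+1)$ matrix
$$A(z,\lambda)=\big(\,g(z)-\lambda\ \big|\ s(z)\,\big).$$
By Cayley–Hamilton, $\pi_*Q$ is the cokernel of $(s,gs,\dots,g^{N-1}s)$. The determinant $B$ of the latter matrix is a section of $\det E\otimes\mathcal O\big(\binom N2D\big)$. This line bundle has degree
$$\gamma=\tfrac12N(N-1)d+1,$$
which is also the arithmetic genus of $S$, because $\pi_*\mathcal O_S=\bigoplus_{j=0}^{N-1}\mathcal O(-jD)$.

Suppose that $B$ has $\gamma$ distinct zeros $z_\mu$, at smooth points. Then $Q$ has length one at a single point $p_\mu=(z_\mu,\lambda_\mu)$ over each of them. Let $\mathcal M^\circ$ be the Zariski open set where this holds and all $\lambda_\mu\neq0$.

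Fix one of these points, $p=(w,\lambda_0)$. The matrix $A(p)$ has corank one. Its left kernel is spanned by a row vector $v$, and its right kernel is a plane of pairs $(x,c)$:
$$v\,g(w)=\lambda_0v,\qquad v\,s(w)=0,\qquad (g(w)-\lambda_0)x=-c\,s(w).$$
With primes denoting $z$-derivatives at $w$, put
$$\sigma_{x,c}=-v\,dA\binom xc=(vx)\,d\lambda-(vg'x+c\,vs')\,dz.\tag{3.9}$$
Since $Q$ has length one at $p$, the map $(x,c)\mapsto\sigma_{x,c}$ is an isomorphism of the plane with $T_p^*\mathcal T$. Differentiating $vA(p)=0$ along a deformation gives the motion of $p$:
$$\sigma_{x,c}(\dot p)=v\,\dot g(w)\,x+c\,v\,\dot s(w).\tag{3.10}$$

**Theorem (3.11).** *On $\mathcal M^\circ$, functions of different points $p_\mu$ commute for the Mukai bracket, and $\{z_\mu,\lambda_\mu\}=\lambda_\mu$.*

*Proof.* Let $h$ be a function near $p$ with $h_\lambda(p)\neq0$; the differentials of such functions span $T^*_p\mathcal T$. Write $dh=\sigma_{x,c}$, so that
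$$h_\lambda=vx,\qquad h_z=-(vg'x+c\,vs').$$
Along $V$ we have $\dot s=0$, so by (3.10) the lemma applies to $h(p)$ with $a=xv$. Here $[g(w),a]=-c\,s(w)v$. We may therefore take $\beta=-c\,s\eta$, where $\eta$ is the section of $E^*$ with residue $v$ from 3.a. The Hamiltonian vector field of $h(p)$ is then $Y+\kappa\mathbf e$, where
$$Y=(b,\,-c\,s\eta g),\qquad b=\frac{\lambda_0\,xv}{z-w}.$$
Note that $bs$ is regular, so (3.3) describes the variation of both $g$ and $s$ along $Y$.

Away from $w$ we have $\dot s=0$, and the columns of $\dot g$ are multiples of $s$. At any other point $p_\nu$, the left null vector kills $s$, and so the right side of (3.10) vanishes. Thus $Y$ fixes the other points.

At $w$ we have
$$\dot g=-c\,s\eta g-[g,b],\qquad\dot s=bs.\tag{3.12}$$
To leading order in $u=z-w$, we have $v(g-\lambda_0)=u\,vg'$, $vs=u\,vs'$ and $\eta=v/u$. Evaluating (3.12) at $u=0$ gives
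$$\begin{aligned}v\dot g&=\lambda_0\big(-c\,(vs')\,v-(vg'x)\,v+(vx)\,vg'\big)=\lambda_0\,(h_z\,v+h_\lambda\,vg'),\\ v\dot s&=\lambda_0\,(vx)(vs')=\lambda_0\,h_\lambda\,vs'.\end{aligned}$$
Substitute this in (3.10), for an arbitrary element of the kernel, and compare with (3.9). We obtain
$$\dot p=\lambda_0\,(h_z\,\partial_\lambda-h_\lambda\,\partial_z),$$
which is the Hamiltonian vector field of $h$ on $\mathcal T$. Finally, $\mathbf e$ moves $p$ by $\lambda\partial_\lambda$. Hence $0=\{h(p),h(p)\}=\kappa\lambda_0h_\lambda$, and $\kappa=0$. ∎

### 3.e. The inverse map and the Hilbert scheme

Let $\mathcal R=\bigoplus_{j=0}^{N-1}\mathcal O(jD)\lambda^{N-1-j}$ be the bundle of polynomials in $\lambda$ of degree less than $N$. Let $P$ be a set of $\gamma$ points of $\mathcal T$ lying over distinct smooth points. The polynomials vanishing on $P$ form a locally free subsheaf $W(P)\subset\mathcal R$, of degree $-1$.

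Suppose that $F=\lambda^N+a_1\lambda^{N-1}+\dots+a_N$, with $a_j\in H^0(\mathcal O(jD))$, vanishes on $P$. Multiplication by $\lambda$ modulo $F$ then maps $W(P)$ to $W(P)(D)$. Its transpose defines a pair $(W(P)^*,g)$, and taking the leading coefficient defines a section of $W(P)^*$.

**Lemma (3.13).** *This pair has spectral curve $F=0$, and its section has divisor $P$. Every point of $\mathcal M^\circ$ is obtained in this way from its own divisor and spectral curve.*

*Proof.* On $\mathcal R$, multiplication by $\lambda$ is the companion matrix of $F$. The section and its images under $g$ generate $\mathcal R^*\subset W(P)^*$, and the quotient is dual to $\mathcal R/W(P)=\bigoplus\mathbb C_{p_\mu}$. This proves the first statement.

Given $(E,g)\in\mathcal M^\circ$, map $E^*$ to $\mathcal R$ by $\eta\mapsto\eta\,\mathrm{adj}(\lambda-g)\,s$. The entries of $\mathrm{adj}(\lambda-g)s$ are maximal minors of $A$ up to sign, so the image lies in $W(P)$. The coefficients of this vector are related to $s,gs,\dots,g^{N-1}s$ by a unipotent triangular matrix, so the map has determinant $B$. Its image therefore has colength $\gamma$, and equals $W(P)$. The identity $g\,\mathrm{adj}(\lambda-g)=\lambda\,\mathrm{adj}(\lambda-g)-F$ identifies the two actions of $\lambda$. ∎

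**Proposition (3.14).** *The map $(E,g)\mapsto(P,[\det g])$ is an open embedding of $\mathcal M^\circ$ in $\mathrm{Sym}^\gamma\mathcal T\times\mathbb PH^0(\mathcal O(ND))$.*

*Proof.* Consider a global polynomial of degree at most $N$ which vanishes on $P$. If its constant term is zero, dividing by $\lambda$ gives an element of $H^0(W(P))=H^0(E^*)=0$. Such polynomials are therefore determined by their constant terms. So $\det g\ne0$, and $P$ and $[\det g]$ determine the monic polynomial $F$. By (3.13) the map is injective. It maps to the smooth locus of the target, whose dimension is $2\gamma+Nd-1=\dim\mathcal M$, and so is an open embedding. ∎

**Lemma (3.15).** *For every $E$ and every $\delta\neq0$ in $H^0(\mathcal O(ND))$, the set $V_\delta$ meets $\mathcal M^\circ$.*

*Proof.* Let $\Sigma'$ be the set of smooth points where $\delta\neq0$. Let $H$ be the set of $P$ with distinct $z_\mu\in\Sigma'$, all $\lambda_\mu\neq0$, and $\det W(P)\cong\det E^*$. The last condition fixes $\sum z_\mu$, so $H$ is irreducible of dimension $2\gamma-1$.

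Let $C\subset\pi^{-1}(\Sigma')$ be a curve containing fewer than $\gamma$ fibres. Then $\sum z_\mu$ is non-constant on each component of $C^\gamma$ which contains a point of $H$. So the $P\in H$ lying on $C$ depend on at most $\gamma-1$ parameters. It follows that a general $P\in H$ lies on no member of a $(\gamma-1)$-dimensional family of such curves. We apply this to two families.

(a) The curves $a_1\lambda^{N-1}+\dots+a_{N-1}\lambda+\delta=0$. They depend on $\gamma-1$ parameters and contain no fibre over $\Sigma'$.

(b) For a fixed smooth point $o$, the curves defined by non-zero sections of $\mathcal R(o)\otimes\mathfrak m_w$, where $\mathfrak m_w$ is the ideal of any point $w\in\Sigma$. These sections form a space of dimension $\gamma-1$ if $w\neq o$, and $\gamma$ if $w=o$. The family of curves thus has dimension at most $\gamma-1$. A non-zero coefficient has at most $(N-1)d<\gamma$ zeros on $\Sigma'$, which bounds the number of fibres.

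Take a general $P\in H$, and put $W=W(P)$. By (b), no non-zero section of $W(o)$ vanishes anywhere, so the sections span a trivial subbundle. Since $W(o)$ has rank $N$ and degree $N-1$, this subbundle has rank exactly $N-1$, and $H^1(W(o))=0$. Dually, $\mathrm{Hom}(W(o),\mathcal O)=0$.

An endomorphism of $W(o)$ preserves the trivial subbundle and acts by a scalar on the quotient line bundle. After subtracting that scalar, it maps $W(o)$ into the trivial subbundle, and so is zero. Thus $W$ is simple, and $W\cong E^*$.

By (a) and $H^0(W)=0$, evaluation at $P$ is injective on the $\gamma$-dimensional space of polynomials $a_1\lambda^{N-1}+\dots+a_{N-1}\lambda+c\delta$, with $c\in\mathbb C$. It is therefore surjective, and some monic $F$ of degree $N$ with constant term $c\delta$ vanishes on $P$. By (3.13) this gives a point $(E,g)$ of $\mathcal M^\circ$, and $c\neq0$ by (3.14). Rescaling $g$ puts it in $V_\delta$. ∎

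Let $\mathcal M^\circ_\delta\subset\mathcal M^\circ$ be the locus where $\det g\in\mathbb C^*\delta$. Let $\widetilde{\mathcal T}$ be the blow-up of $\mathcal T$ at the zeros of $\delta$ on the zero section. The configurations of distinct points off the zero section form a dense open subset of $\mathrm{Hilb}^\gamma\widetilde{\mathcal T}$, with symplectic form
$$\Omega=\sum_\mu\frac{d\lambda_\mu}{\lambda_\mu}\wedge dz_\mu.$$
The group $\mathbb C^*$ acts by scaling the $\lambda_\mu$, with moment map $\sum z_\mu$.

**Theorem (3.16).** *Let $\delta\neq0$.*

*a) The set $\mathcal M^\circ_\delta$ is a dense open subset of a leaf of the Mukai bracket, of dimension $2\gamma$. The divisor map is a symplectic isomorphism of it with a dense open subset of $\mathrm{Hilb}^\gamma\widetilde{\mathcal T}$. The level sets of the spectral curve are Lagrangian.*

*b) The Sklyanin bracket is symplectic on $V_\delta\cap\mathcal M^\circ$, with form $\Omega$. The divisor map makes this set a symplectic $N$-fold cover of a dense open subset of $\mathrm{Hilb}^\gamma\widetilde{\mathcal T}/\!/\mathbb C^*$.*

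*Proof.* By (3.14) and (3.15), $\mathcal M_\delta^\circ$ is a non-empty Zariski open subset of $\mathrm{Sym}^\gamma\mathcal T$. By (3.8) the Hamiltonian vector fields are tangent to it, and by (3.11) the bracket on it is inverse to $\Omega$. Fixing $S$ confines each $p_\mu$ to a curve, so $\Omega$ vanishes on the level sets. These have dimension at least $\gamma$, since the spectral curves with $\det g\in\mathbb C^*\delta$ depend on $\gamma$ parameters. This proves a).

The divisor map commutes with scaling. Since the $z_\mu$ are the zeros of $B$, fixing $\det E$ is the same as fixing $\sum z_\mu$. The two reductions therefore correspond, and b) follows from (3.8) and (3.15). ∎

**Remark.** Since $\mathcal M$ and $V$ are irreducible, for general $\delta$ the open sets of the theorem are dense in the full loci $\det g\in\mathbb C^*\delta$ and $V_\delta$.

For every $\delta$, the set $\mathcal M^\circ_\delta$ is also dense among the pairs in the first locus with smooth spectral curve, which are the ones considered in [HM]. Indeed, $L$ is then a line bundle of degree $\gamma$ on $S$, and a general deformation of it is $\mathcal O_S(P)$ with $P$ general on $S$. By continuity, the symplectic form equals $\Omega$ at all points of the leaf where the latter is defined.

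## 4. The trigonometric case

Let $\Sigma$ be $\mathbb P^1$, with coordinate $\zeta$, and with $0$ and $\infty$ identified. We take $dz=d\zeta/\zeta$. The bundle used in [HM] is $\mathcal O^{N-1}\oplus\mathcal O(1)$, glued by a cyclic permutation. All that we require of it is (2.1), the condition for a unique splitting of the loop algebra, and this is equivalent to simplicity.

The node affects section 3 in only three places.

- The classification in 3.a is that of [BDG]. The smooth locus of $\Sigma$ is the group $\mathbb C^*$, so fixing $\sum z_\mu$ means fixing $\prod\zeta_\mu$.
- The surface $\mathcal T$ is Gorenstein, with dualising sheaf $K$. Serre duality applies to $L$ because it has compact support and the locally free resolution (3.2). The class computed in (3.7) is supported at smooth points of $\mathcal T$, where the trace is the usual residue [Li].
- In family (b) of Lemma (3.15), the point $w$ may be the node. The dimensions stated there remain correct, because a line bundle of degree at least two on $\Sigma$ is generated by its sections, and the section of $\mathcal O(o)$ vanishes only at $o$.

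Theorems (3.8), (3.11) and (3.16) therefore hold in the trigonometric case, with the Hilbert scheme taken on the smooth part of the surface.

## 5. The rational case

The same two calculations recover Proposition 5.1 of [HM], whose coordinates go back to [Sc]. Let $\Sigma=\mathbb P^1$ and $E=\mathcal O^N$, so that $V$ consists of the matrix polynomials of degree at most $d$. The loops $h_+$ are now required to vanish at infinity. Formula (2.3) holds with $\xi_m=m/(z-w)$, for every finite $w$ by analytic continuation. It preserves $\det g$ and the leading coefficient $g_\infty$.

We take $\mathcal M=V/PGL_N$, on the open set where the action is free. The surface has canonical bundle $\pi^*K_\Sigma(-D)$, and Poisson structure $\{z,\lambda\}=\lambda$. When $g_\infty$ has distinct eigenvalues, let $s$ be one of its eigenvectors. Then $s$, as a section of $L$, vanishes at the $N-1$ points over infinity which belong to the other eigenvalues. This leaves $\gamma=\binom N2d-N+1$ zeros.

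**Proposition (5.1).** *The Mukai bracket on $\mathcal M$ is the quotient of the Sklyanin bracket. Where $B$ has $\gamma$ distinct finite zeros and all $\lambda_\mu\ne0$, the points $p_\mu$ are local coordinates on the leaves, and the symplectic form is $\Omega$.*

*Proof.* The differential of an invariant function has the form $\sum_i\mathrm{tr}(a_i\dot g(w_i))$, with $\sum_i[g(w_i),a_i]=0$. Put
$$b=\sum_i\frac{a_i}{z-w_i},\qquad\xi=\sum_i\frac{g(w_i)a_i}{z-w_i},\qquad\xi'=\sum_i\frac{a_ig(w_i)}{z-w_i},\qquad\beta=\xi-\xi'.$$
Then $\beta=O(z^{-2})$, so $(b\,dz,\beta\,dz)$ is a covector, defined as in 3.b with several poles. It equals the given differential by (3.7), because $V$ now maps onto the tangent space. By (3.5) and (3.4), its image is $(bg,\beta g)=\xi g-g\xi'$, which is the Sklyanin field. This field differs from $\beta g$ by a conjugation, so $F$ is constant to second order at infinity along each leaf.

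To compute the brackets of the $p_\mu$, fix $g_\infty$ and $s$. For $a=xv$, formula (2.3) is exactly (3.12), with $\eta=v/(z-w)$, $b=\lambda_0xv/(z-w)$ and $bs=0$. So $p$ moves as in Theorem (3.11). Away from $w$, the additional term $-[g,b]$ is a conjugation fixing $s$, and the other points do not move. The divisor map on a leaf is thus a Poisson map to a symplectic manifold, and hence a submersion.

It is also locally injective. As in (3.13), $E^*$ is the bundle $W$ of polynomials vanishing on $P$ and at the $N-1$ points over infinity, and the pair is determined by these points and $F$. Suppose that two nearby pairs on a leaf have the same $P$. Their spectral equations differ by $\lambda\varphi$, where $\varphi$ vanishes on $P$ and to second order along the fibre at infinity. Then $\varphi\in H^0(W(-1))=0$, and the pairs coincide. ∎
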